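# Open graph 3-manifolds: solid tori, spheres and hyperbolic pieces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maillot proved that an irreducible open graph manifold which is not exhausted by solid tori has a unique reduced graph structure. We extend this theorem to reducible manifolds and to manifolds with hyperbolic pieces, under a necessary and sufficient condition at infinity. We classify the excluded graph manifolds, those exhausted by solid tori, by explicit complete invariants. We also classify all open graph manifolds, reducible or not, whose fundamental group is a finite free product of freely indecomposable groups. This includes every finitely generated fundamental group.

## 1. Introduction

Manifolds are smooth and oriented, and homeomorphisms preserve orientation. In dimension 3, homeomorphic manifolds are diffeomorphic. *Open* means connected, noncompact and without boundary. A torus is *incompressible* if it is π₁-injective.

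A *system* is a locally finite family of disjoint spheres and tori. Its *pieces* are the components obtained by cutting along it. The *summands* of a system of spheres are its pieces with their boundary spheres capped by balls. A *graph structure* is a system of tori with Seifert pieces, and a *graph manifold* is a manifold that has one.

A system of incompressible tori is *geometric* if each piece is Seifert or hyperbolic. Here hyperbolic means that the interior has a complete hyperbolic metric of finite volume. A geometric system is *reduced* if no proper subfamily is geometric. Graph manifolds have no hyperbolic pieces, so for them this is Maillot's notion of a reduced graph structure.

### Previous results

The best structure theorem I know of for open graph manifolds is the following.

**Theorem (Maillot [M1]).** *An irreducible open graph manifold with no exhaustion by solid tori has a reduced graph structure, unique up to ambient isotopy.*

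None of its three hypotheses can simply be deleted.

- A fake S¹×ℝ² of Scott and Tucker [ST] is a graph manifold with no reduced structure [M1].
- There is an open graph manifold, with free fundamental group of infinite rank, that has no sphere system with irreducible summands [M2]. Among general open 3-manifolds there are even simply connected examples [Sc].
- General irreducible open manifolds need not have a locally finite JSJ decomposition [M2].

There are also related positive results. Bessières, Besson and Maillot [BBM] study the classification of open connected sums of closed manifolds. Jiang, Wang, Zheng and Zhou [JWZZ] classify tame solenoids in S³ by tails of decreasing sequences of solid tori.

Bargagnati and Frigerio [BF] show that an open 3-manifold of finite simplicial volume is exhausted by submanifolds bounded by spheres and tori. In the irreducible case they obtain either solid tori or incompressible boundary. They also show that ℝ³ is the only contractible example.

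### New results

Call an open manifold *toral* if it has a system with compact pieces. Open graph manifolds are toral, and so are open manifolds of finite simplicial volume, by [BF].

Call M *injective at infinity* if every compact set L lies in a compact set L′ with the following property: each loop in M∖L′ that is null-homotopic in M is null-homotopic in M∖L.

**Theorem A.** *For a toral open 3-manifold M, the following are equivalent.*

1. *M is injective at infinity.*
2. *M has a sphere system with irreducible summands, such that each open summand has a reduced system and is not S¹×ℝ².*

*In that case the summands other than S³, with their multiplicities, are determined by M. The reduced system of each open summand is unique up to ambient isotopy. If M is a graph manifold, so is every summand.*

*If M is irreducible and has no exhaustion by solid tori, then (2) holds with the empty sphere system.*

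For irreducible graph manifolds this recovers Maillot's theorem. We next describe the manifolds which that theorem excludes.

Let 𝕍 = S¹×D², with longitude λ and meridian μ. A *pattern* is an isotopy class of orientation-preserving embeddings 𝕍 → int 𝕍, or equivalently of framed oriented knots in 𝕍. A sequence of patterns has a direct limit, which is an open manifold, well defined by isotopy extension.

A *graph knot* is a knot in S³ whose exterior is a graph manifold. These are the knots obtained from the unknot by cabling and connected sum [So, Go], so they are invertible. We use two kinds of pattern.

- For coprime integers p, q with p ≥ 2, let c(p,q) be the curve pλ+qμ on a concentric torus, framed by that torus.
- For a graph knot K, possibly trivial, let s(K) be the core with K tied in locally. It is framed by the longitude that is homologous to λ in its complement.

Let m be a function from the set of prime graph knots to {0,1,…,∞}. List these knots as K₁, K₂, … with multiplicities m, padding with unknots if necessary. Let **W(m)** be the limit of the patterns s(Kₙ).

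Let a = (pₙ,qₙ,Kₙ), n ≥ 1, be a sequence of triples, where (pₙ,qₙ) is as above and Kₙ is any graph knot. Let **W(a)** be the limit of the patterns s(Kₙ)∘c(pₙ,qₙ).

**Theorem B.** *The open graph manifolds exhausted by solid tori are exactly ℝ³, the W(m) and the W(a). These three classes are disjoint. Moreover:*

1. *W(m) ≅ W(m′) if and only if m+u = m′+u′ for some finitely supported functions u, u′ with values in {0,1,2,…}.*
2. *W(a) ≅ W(a′) if and only if a and a′ become equal after deleting a finite initial segment from each.*

In particular, every nontrivial subgroup of ℚ is the fundamental group of continuum many irreducible open graph manifolds.

Now let E(M) be the space of ends of an open manifold M. Call an end *removable* if it belongs to a simply connected side of a separating sphere. Let C(M) be the set of removable ends, and put M⁺ = M ∪ C(M) inside the end compactification.

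Call a closed subset of a 3-manifold *tame* if it is covered by a locally finite family of disjoint balls, each meeting it in a compact totally disconnected subset of an open diameter.

**Theorem C.** *Let M and M′ be open graph manifolds.*

1. *M⁺ is a closed or open graph manifold, and C(M) is tame in it. We have M ≅ M′ if and only if there is a homeomorphism M⁺ → M′⁺ whose action on ends extends to a homeomorphism E(M) → E(M′).*
2. *M⁺ is a finite connected sum of prime manifolds if and only if π₁M is a free product of finitely many freely indecomposable groups. The prime summands are then unique. Each is a closed graph manifold, an open manifold with a unique reduced graph structure, a W(m), or a W(a).*
3. *If π₁M is finitely generated, then*

   M ≅ (int X # W(m₁) # ⋯ # W(mₖ)) ∖ C,

   *where X is a compact graph manifold, k ≥ 0, and C is tame. If M is simply connected, then M ≅ S³∖C with C tame.*

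For the remaining reducible graph manifolds I do not obtain a normal form. The following weaker uniqueness statement holds for all of them. Say that two graph structures *differ by compact moves* if they have a common subfamily whose pieces are compact.

**Theorem D.** *Given two graph structures with compact pieces on any open 3-manifold, there is a third that differs from each by compact moves.*

## 2. Preliminaries

We use the Poincaré conjecture, geometrization and the following standard facts. See [AFW, Ha, He, W2], and [M1, §2] for noncompact Seifert manifolds. Let 𝕂 denote the orientable I-bundle over the Klein bottle.

**(F1)** Let X be compact and irreducible, with nonempty incompressible toral boundary. Up to isotopy, X has a unique geometric system, its *JSJ system*, satisfying two conditions: no member is adjacent to a piece T²×I, and no member has Seifert pieces on both sides that can be fibred with the same slope on it. Every system of incompressible tori in X can be isotoped off the JSJ system.

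**(F2)** Finite systems of incompressible tori are isotopic to vertical ones in a nonclosed Seifert manifold, and are peripheral in a hyperbolic one. Disjoint isotopic incompressible tori in an irreducible manifold cobound a product.

In a Seifert manifold with nonempty toral boundary, fibres have infinite order. The boundary is incompressible unless the manifold is a solid torus. The fibre slopes on the boundary do not depend on the fibration, except possibly for S¹×D², T²×I, T²×[0,∞) and 𝕂. These four are exactly the cases with virtually abelian fundamental group.

**(F3)** If a torus of a system is compressible, then some torus of the system has a compressing disc whose interior misses the system. A compressible torus in an irreducible manifold bounds a solid torus or lies in a ball. An irreducible manifold with a compressible boundary torus is a solid torus.

Let 𝒢 be the class of compact manifolds, bounded by spheres and tori, whose components become graph manifolds when the spheres are capped.

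**(F4)** [W1, So] The class 𝒢 is closed under gluing along boundary components and under cutting along spheres and incompressible tori. It contains no hyperbolic manifold.

The *layers* of an exhaustion (Xₙ) are X₁ and the manifolds Xₙ₊₁∖int Xₙ.

**Lemma 2.1.** *The class 𝒢 is closed under attaching 2-handles and cutting along properly embedded discs.*

*Proof.* Attaching a 2-handle along an essential curve is a Dehn filling followed by the removal of a ball. Along an inessential curve it amounts to removing a ball.

Let D be a properly embedded disc. If ∂D is essential in a boundary torus T, cutting along D amounts to removing a neighbourhood of T∪D, whose frontier is a sphere. Otherwise ∂D bounds a disc D′ in the boundary. Then, up to capping, cutting along D is the same as cutting along the sphere D∪D′ pushed into the interior. In each case (F4) applies. ∎

**Lemma 2.2.** *A manifold without boundary is a graph manifold if and only if it has a system with pieces in 𝒢. Every summand of a sphere system in an open graph manifold is a graph manifold.*

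*Proof.* Noncompact Seifert pieces can be cut into compact ones along vertical tori. Conversely, take a system with pieces in 𝒢 and add a small trivial handle to each sphere. On each side, this caps the sphere and forms a connected sum with a solid torus. The new pieces are compact graph manifolds, and their graph structures together give one on the whole manifold.

For the second assertion, let 𝒮 be the sphere system. Choose an exhaustion (Xₙ) with layers in 𝒢, transverse to 𝒮, such that no sphere of 𝒮 meets two of the surfaces ∂Xₙ. Surger each ∂Xₙ along innermost discs of 𝒮 until it misses 𝒮.

This takes finitely many steps for each n. The steps for different n occur in disjoint compact sets that form a locally finite family. By Lemma 2.1 we obtain a system disjoint from 𝒮 with pieces in 𝒢. Cut along 𝒮, cap, and apply (F4) and the first assertion. ∎

Adding trivial handles also shows that every toral manifold has a system of tori alone with compact pieces.

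The next observation is used in [BF] and [M1].

**Lemma 2.3.** *Let N be open and irreducible. Let X ⊂ N be a compact connected submanifold with toral boundary and no relatively compact complementary component. Then ∂X is incompressible in N, or X is a solid torus, or X lies in a ball.*

*Proof.* By (F3), a compressible component of ∂X bounds a compact region that is a solid torus or lies in a ball. This region contains no component of N∖X, so it equals X. ∎

The following lemma is classical; compare [BBM]. A *punctured sphere* is S³ minus the interiors of finitely many disjoint balls.

**Lemma 2.4.** *Suppose that ∂B is a single sphere and that B is exhausted by punctured spheres. Then B ≅ D³∖C, where C is a compact totally disconnected subset of an open diameter, and D³ is the end compactification. The manifold B depends only on the homeomorphism type of C. Every finite clopen partition of C is cut out by disjoint balls.*

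*Proof.* Compact complementary components of the exhausting submanifolds are balls, and we absorb them. Embed the submanifolds inductively in D³, so that the complement of the nth is a union of round balls of radius less than 1/n centred on a fixed diameter. This proves the first assertion.

A finite clopen partition of C is realized by tubing together small round balls.

Let h: C → C′ be a homeomorphism. Realize successively finer partitions of C, and their images under h, by nested families of such balls. At each stage choose the partition so fine that on both sides the tubing takes place inside arbitrarily small round balls within those of the previous stage. The complements are exhaustions of D³∖C and D³∖C′, built from punctured spheres along isomorphic trees. They can be matched layer by layer. ∎

## 3. Proof of Theorem A

Call an open irreducible manifold *regular* if it has a system of incompressible tori with compact pieces.

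We first note:

**(∗)** *In an open irreducible manifold other than S¹×ℝ², every geometric system extends to a system of incompressible tori with compact pieces.*

Indeed, cut the ends of hyperbolic pieces along parallel tori. For a noncompact Seifert piece, exhaust the base by compact connected suborbifolds, bounded by circles, with no relatively compact complementary component. The tori over their frontiers are eventually incompressible, unless the base is a plane with at most one cone point. In that case the manifold is S¹×ℝ².

**Proposition 3.1.** *A regular manifold N has a reduced system, unique up to ambient isotopy.*

*Proof.* Consider two conditions on a geometric system.

- (R1) No piece is T²×I or T²×[0,∞).
- (R2) No member has Seifert pieces on both sides that can be fibred with the same slope on it.

A reduced system satisfies both, since otherwise a torus could be deleted. Under (R1), distinct members are not isotopic, by (F2).

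*Step 1: every geometric system has a geometric subfamily satisfying (R1) and (R2).*

We follow [M1, §4]. A maximal connected union of product pieces has the form T²×J for an interval J. If J = ℝ, take the empty subfamily. Otherwise merge each such union into one adjacent piece. This gives (R1).

No two pieces 𝕂 are adjacent, because N is open. Fibre each piece 𝕂 so as to match its neighbour, if that is possible. Then delete all tori along which the fibrations match. Each merged piece is Seifert, and its group is not virtually abelian. Its boundary slopes are therefore the inherited ones, and (R2) holds.

*Step 2: compact submanifolds.*

Let 𝒯 be geometric and satisfy (R1) and (R2). Call a compact submanifold X *adapted* to 𝒯 if ∂X consists of incompressible tori disjoint from 𝒯. By (∗), N has an adapted exhaustion. We claim that the members of 𝒯 in an adapted X that are not boundary-parallel in X form the JSJ system of X.

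By (F2), 𝒯 cuts X into Seifert and hyperbolic pieces. By (R1), every product piece meets ∂X. Delete the tori adjacent to product pieces; they are boundary-parallel.

Consider a remaining Seifert piece adjacent to a remaining torus. If it is 𝕂, it is an entire piece of 𝒯 in N. Otherwise its fibre slopes are unique, and are inherited from the piece of 𝒯 in N that contains it. So (R2) persists, and (F1) proves the claim.

*Step 3: two geometric systems 𝒯, 𝒯′ satisfying (R1) and (R2) are ambient isotopic.*

Choose interleaved exhaustions X₁ ⊂ X′₁ ⊂ X₂ ⊂ ⋯, each term in the interior of the next, with Xₙ adapted to 𝒯 and X′ₙ adapted to 𝒯′. By Step 2 and (F1), ∂Xₙ can be moved off 𝒯′ by an isotopy supported inside the nth layer of (X′ₙ). These supports are disjoint and locally finite. Apply the inverse isotopies simultaneously to 𝒯′. Now every Xₙ is adapted to both systems.

Apply Step 2 and (F1) in each layer of (Xₙ). A second simultaneous isotopy makes 𝒯′ disjoint from 𝒯.

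A torus T ∈ 𝒯 is not boundary-parallel in Xₙ for large n. Otherwise it would cut off T²×[0,∞), contrary to (R1). By Step 2 and the uniqueness in (F1), T is isotopic to a member T′ of 𝒯′. By symmetry, T ↦ T′ is a bijection.

The product between T and T′ contains no other member of either system, since such a member would be isotopic to both. These products are thus disjoint pieces of the system 𝒯 ∪ 𝒯′, so they form a locally finite family. Push across all of them simultaneously.

*Conclusion.* A geometric system exists: add the JSJ systems of the compact pieces in the definition of regularity. Step 1 gives one, 𝒯, satisfying (R1) and (R2).

Suppose 𝒯 had a proper geometric subfamily. By Steps 1 and 3, 𝒯 would be isotopic to a proper subfamily of itself, so two of its members would be isotopic. Hence 𝒯 is reduced. Step 3 gives uniqueness. ∎

**Lemma 3.2.** *If N is regular, then π₁N is noncyclic and freely indecomposable, and the universal cover of N is ℝ³.*

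*Proof.* Exhaust N by compact connected irreducible submanifolds Xₙ with incompressible toral boundary. The groups π₁Xₙ inject in π₁N, and are noncyclic and freely indecomposable [He, Ch. 7]. In any free splitting of π₁N, each lies in a unique conjugate of a factor. The groups are nested, so this conjugate is the same for all n, and the splitting is trivial.

The universal cover of N is an increasing union of universal covers of the manifolds int Xₙ. Each is ℝ³ by [W2], so the union is ℝ³ by [Br]. ∎

*Proof of Theorem A.*

**(1) ⇒ (2).** We compress outside a compact set, as in the end reductions of Brin and Thickstun [BT]. Given L, choose L′ as in (1). Choose a compact submanifold Q with toral boundary containing L′ in its interior.

As long as a torus of ∂Q is compressible in M∖L, compress one along a disc in M∖L given by (F3). This turns one torus into a sphere and leaves the other boundary components unchanged. So the process stops, and Q still contains L in its interior. The remaining tori lie outside L′ and are incompressible in M∖L. By (1), they are incompressible in M.

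Repeating this with larger and larger L gives a system of spheres and incompressible tori with compact pieces. By Kneser's theorem, add finitely many spheres in each piece so that all capped pieces become irreducible.

Now cut along all the spheres and cap. Each summand is a union of compact irreducible manifolds along incompressible tori, so it is irreducible. The open summands are regular, and hence are not S¹×ℝ². Proposition 3.1 gives their reduced systems.

**(2) ⇒ (1).** Apply (∗) in each open summand, and push the tori off the capping balls. This gives a system of spheres and incompressible tori in M with compact pieces. Let L′ be a finite union of pieces containing L. Each component of M∖L′ is π₁-injective in M, which gives (1).

**Uniqueness.** By (∗), the open summands in (2) are regular, so their reduced systems are unique.

The group π₁M is the free product of a free group and the groups of the summands. Consider the subgroups of π₁M that are nontrivial, freely indecomposable and not infinite cyclic. By Lemma 3.2, its analogue for closed irreducible manifolds, and the Kurosh subgroup theorem, the summands N ≠ S³ correspond bijectively to the conjugacy classes of maximal such subgroups. It therefore suffices to recover N from the covering space P of M corresponding to π₁N.

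The manifold P consists of the uncapped piece of N, with a simply connected manifold Bⱼ attached to each boundary sphere. The lifted spheres cut Bⱼ into pieces that cap off to universal covers of summands. Each such cover is S³ or ℝ³, by geometrization and Lemma 3.2.

So Bⱼ is a ball or is exhausted by punctured spheres. By Lemma 2.4, adding its ends gives a ball. These ends of P are removable. No other end is removable, since every neighbourhood of such an end contains an incompressible torus. Hence N ≅ P⁺.

**The remaining assertions.** Summands of graph manifolds are graph manifolds by Lemma 2.2.

Suppose M is irreducible and is not exhausted by solid tori. Then some compact set lies in no solid torus, and hence in no ball. Take an exhaustion with toral boundary and absorb its relatively compact complementary components. By Lemma 2.3, the boundaries are eventually incompressible. So M is regular, and Proposition 3.1 applies. ∎

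## 4. Filling one boundary torus

The two lemmas of this section use Waldhausen's analysis of a solid torus adjacent to a Seifert piece [W1].

Let X be a compact irreducible graph manifold in which every torus separates. Let T and T′ be distinct boundary tori. By (F3), ∂X is incompressible. Attach a solid torus V with core γ along T.

Let Y be the JSJ piece of X containing T. Let T₁ be the component of ∂Y that equals T′ or separates Y from T′. Write X∪V = U ∪ X₁, where U contains Y∪V and U∩X₁ = T₁. If T₁ = T′, we take X₁ to be a collar. Otherwise X₁ satisfies the same hypotheses as X and has fewer JSJ pieces.

One of the following holds.

- **(i)** Y∪V is Seifert with incompressible boundary, and γ is a fibre. In this case Y∪V is π₁-injective in X∪V.
- **(ii)** U = Y∪V is a Seifert fibred solid torus, and γ is a fibre.
- **(iii)** There is a properly embedded disc D ⊂ U, with ∂D essential in T₁, that meets γ transversely in one point.

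Indeed, if the fibre of Y is not the meridian of V, then the fibration extends over V, giving (i) or (ii). If it is the meridian, take a vertical annulus from T to T₁ and cap it with a meridian disc of V. This gives (iii).

**Lemma 4.1.** *The core γ has infinite order in π₁(X∪V).*

This extends the nonvanishing of linking numbers for nonsplit two-component graph links with a trivial component, proved in [BF].

*Proof.* By induction on the number of JSJ pieces, the assertion holds for all fillings of X₁ along T₁. It is trivial when X₁ is a collar.

In case (i), γ is a fibre of a π₁-injective Seifert manifold with boundary, and (F2) applies. In case (ii), γ is a nonzero power of the core of U, and the inductive hypothesis applies.

In case (iii), fill X₁ along T₁ by a solid torus V₁ with meridian ∂D. Intersection number with D gives a homomorphism π₁U → ℤ = π₁V₁ that agrees on π₁T₁ with the map induced by inclusion. Van Kampen's theorem gives a homomorphism

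π₁(X∪V) → π₁(X₁∪V₁).

It takes γ to the core of V₁, up to conjugacy and inversion. That core has infinite order by induction. ∎

**Lemma 4.2.** *Let V ⊂ int V′ be solid tori such that X = V′∖int V is an irreducible graph manifold. Then there is a finite chain of nested solid tori from V to V′ in which the core of each lies in the next either as a cable or as a core with a local graph knot, possibly trivial.*

*Proof.* Use the notation above, with T′ = ∂V′. Since X is irreducible, V lies in no ball of V′. So U is a solid torus, by (F3).

Case (i) is impossible because π₁V′ is cyclic. In case (ii), γ is isotopic to the core of U or is a cable of it.

In case (iii), γ meets a meridian disc of U once, so it is the core with a local knot K tied in. The exterior of K is a Dehn filling of U∖int V, so K is a graph knot.

Now apply induction to U ⊂ V′. ∎

## 5. Proof of Theorem B

We use JSJ tori to identify intermediate solid tori, an idea also found in [JWZZ]. See [Bu] for the JSJ theory of satellite knots.

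Let τ be the pattern given by the twist λ ↦ λ+μ. Let ι be the pattern given by complex conjugation in both factors of S¹×D². Writing composition as a product, we have

τ s(K) = s(K) τ,  τ c(p,q) = c(p,q+p),  s(K) s(K′) = s(K#K′).  **(1)**

The first relation holds because the twist can be supported away from the local knot. The second holds because the twist preserves concentric tori. The third is immediate. Also ι commutes with c(p,q), and it commutes with s(K) because graph knots are invertible.

A *graph pattern* is a pattern with positive winding number whose exterior is a graph manifold. The exterior of any pattern with nonzero winding number is irreducible, since its core lies in no ball.

**Lemma 5.1.** *Every graph pattern has a unique expression*

e = [s(Kᵣ)c(pᵣ,qᵣ)] ⋯ [s(K₁)c(p₁,q₁)] s(K₀) τᵏ,  **(2)**

*with r ≥ 0, k ∈ ℤ, and possibly trivial graph knots Kᵢ.*

*Proof.* By Lemma 4.2, e is a product of patterns s(K), c(p,q) and powers of τ. The relations (1) bring it to the form (2).

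For uniqueness, omit the factors s(unknot) and disregard τᵏ for the moment. The expression gives a chain of solid tori, with layers of two kinds.

- A *cable layer* is Seifert fibred over an annulus with one cone point. Its fibre meets the meridian once on the inner boundary and p ≥ 2 times on the outer boundary.
- A *sum layer* is the union of (pair of pants)×S¹ and a nontrivial knot exterior. Both of its boundary tori lie in a single JSJ piece, whose fibre is the meridian on each.

No two sum layers are adjacent. The intersection numbers with the meridian therefore show that the fibre slopes differ on the two sides of each intermediate torus.

By (F1) and (F2), the intermediate tori, together with the JSJ tori of the layers, form the JSJ system of the exterior of e. Among its members, the intermediate tori are exactly those that separate the two boundary components. So e determines the chain up to isotopy, and also the kind of each layer.

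The orientations of the cores are determined by positivity of the winding numbers. The framings are determined from the outside inwards:

- the outermost framing is λ;
- on the inner boundary of a cable layer, the framing is the fibre slope;
- on the inner boundary of a sum layer, it is the longitude homologous in the layer to the outer framing.

The outer fibre slope of each cable layer now gives (pᵢ,qᵢ). Each sum layer gives its knot, by embedding the outer solid torus in S³ in the standard way. Comparing the innermost framing with that of e gives k. ∎

Call ((p₁,q₁,K₁), …, (pᵣ,qᵣ,Kᵣ)) the *list* of e. The relations (1) give:

**(3)** *The list of e′e is the list of e, with at most its last entry changed, followed by the list of e′.*

*Proof of Theorem B.* A direct limit is unchanged by deleting initial terms of the sequence, or by composing consecutive terms in blocks.

**The models.** The manifold W(m) does not depend on the chosen enumeration. Given two enumerations, choose cofinal partial connected sums alternately from the two, each a summand of the next. Let J₁, J₂, … be the successive quotients. By (1), both limits equal the limit of the patterns s(Jₙ).

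The "if" parts of both assertions of the theorem now follow by adding or deleting initial terms.

All the models, and ℝ³, are graph manifolds exhausted by solid tori. The group of ℝ³ is trivial, and that of W(m) is ℤ. The group of W(a) is the noncyclic subgroup of ℚ generated by the numbers 1/(p₁⋯pₙ). So the three classes are disjoint.

**Every example is a model.** Let M be a graph manifold exhausted by solid tori. It is irreducible, and all its tori are compressible. Choose a graph structure with compact pieces. Exhaust M by connected unions Xₙ of pieces with no relatively compact complementary components.

If every Xₙ lies in a ball, then M ≅ ℝ³ by [Br]. Otherwise we may assume that X₁ lies in no ball. By Lemma 2.3, all the Xₙ are solid tori. The layers between them are irreducible graph manifolds. By Lemma 4.2, after orienting the cores coherently, M is the limit of a sequence of patterns s(K), c(p,q) and powers of τ.

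Suppose infinitely many cables occur. Start at the first cable, and group each cable with the terms that follow it before the next cable. By (1), each block has the form s(K)c(p,q). So M is some W(a).

Suppose only finitely many cables occur. Discard an initial segment containing them all. Since τ commutes with every s(K), reparametrizing the solid tori removes the twists. Prime factors of graph knots are graph knots, by (F4). So M is some W(m).

**Invariance.** Identify two homeomorphic models and interleave their exhaustions. This gives patterns e₁, e₂, … with the following property. The sequence e₂e₁, e₄e₃, … is a tail of the first defining sequence composed in blocks. The sequence e₃e₂, e₅e₄, … is obtained in the same way from the second.

The winding numbers of the eᵢ are therefore nonzero and all have the same sign. If they are negative, reparametrize the solid tori of the second model by ι. This makes them positive and does not change the second defining sequence.

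The exteriors of eᵢ and eᵢ₊₁ are irreducible and have two boundary tori each, so their boundaries are incompressible. Their union is the exterior of eᵢ₊₁eᵢ, which is a graph manifold. By (F4), each eᵢ is a graph pattern.

Suppose the models are W(a) and W(a′). By (3), the lists of eⱼ⋯e₁ stabilize entry by entry to an infinite sequence b. By Lemma 5.1 applied to even j, b is a tail of a. In the same way, the lists of eⱼ⋯e₂ stabilize to a tail b′ of a′. By (3), b′ is a tail of b.

Suppose the models are W(m) and W(m′). Every eᵢ has winding number one, so it is s(Jᵢ) times a power of τ for some graph knot Jᵢ. Let m₀ count the prime factors of J₂, J₃, …. By Lemma 5.1 and the unique factorization of knots, each of m and m′ is m₀ plus a finitely supported function with finite values. This is the required relation. ∎

## 6. Proof of Theorem C

**Proposition 6.1.** *A simply connected open graph manifold M is exhausted by punctured spheres.*

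*Proof.* Every closed surface in M separates. Fix a graph structure with compact pieces, and let L be a connected finite union of pieces. Choose another such union L′, containing L in its interior, with π₁L → π₁L′ trivial.

A component T of ∂L cuts L′ into two parts, A ⊃ L and X. Let P be the prime summand of X that contains T. We claim that ∂P = T.

Suppose not. Then T is incompressible in P by (F3), and hence in X. It is compressible in L′, so it compresses in A. Thus A = V # A′, where V is a solid torus with boundary T.

It follows that P∪V is a connected summand of L′. The manifold P is an irreducible graph manifold in which every torus separates. By Lemma 4.1, π₁T has infinite image in π₁(P∪V), and hence in π₁L′. This contradicts the choice of L′ and proves the claim.

So X contains a once-punctured copy of P, bounded by T and a sphere. Attach these copies to L for all components T of ∂L. The result is a compact connected submanifold bounded by spheres. Its fundamental group injects in π₁M, so it is a punctured sphere. ∎

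*Proof of Theorem C(1).* Let B be a simply connected side of a separating sphere in M. By Lemma 2.2, Proposition 6.1 and Lemma 2.4, B together with its ends is a ball, with the ends lying on a diameter. Hence M⁺ is a manifold, and C = C(M) is open in E(M).

Partition C into countably many compact open sets Cⱼ, each contained in one such ball. Fix a metric d on the end compactification. Let Uⱼ be the neighbourhood of Cⱼ of radius

min{ 1/j, d(Cⱼ, E(M)∖Cⱼ)/3 }.

The sets Uⱼ are disjoint and accumulate only on E(M)∖C. Cover each Cⱼ by finitely many disjoint round balls in Uⱼ, centred on the diameter, which meet Cⱼ and have their boundaries in M.

We obtain a family (Bᵢ) of disjoint balls that covers C and is locally finite in M⁺. Thus C is tame. Moreover, M⁺ is a summand of the sphere system (∂Bᵢ) in M, so it is a graph manifold by Lemma 2.2. We also have π₁M⁺ = π₁M and E(M⁺) = E(M)∖C.

The construction of M⁺ is canonical, so the stated condition for M ≅ M′ is necessary. Conversely, let g: M⁺ → M′⁺ be a homeomorphism whose action on ends extends to h: E(M) → E(M′). Then h(C) = C′, where C′ = C(M′).

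Take ball families for M and M′ as above. Using Lemma 2.4, refine both and index them so that h(C∩Bᵢ) = C′∩B′ᵢ ≠ ∅. The same lemma gives Bᵢ∖C ≅ B′ᵢ∖C′. It now suffices to find a homeomorphism M⁺ → M′⁺ taking each Bᵢ to B′ᵢ.

Approximate g by a diffeomorphism and use it to identify M⁺ with M′⁺. By continuity of h, a subsequence of the Bᵢ converges to an end of M⁺ exactly when the corresponding B′ᵢ converge to that end. So, for every compact L ⊂ M⁺, the balls Bᵢ and B′ᵢ lie in the same component of M⁺∖L for all but finitely many i.

We can therefore join their centres by a locally finite family of arcs. By general position, the centres can be taken distinct and the arcs disjoint. Shrink the balls, slide them along the arcs, and expand them again. This gives the required homeomorphism. ∎

*Proof of Theorem C(2).* We first show that a simply connected side D of a separating sphere in M⁺ is a ball. Isotope the sphere off the balls Bᵢ. Then D∩M is a simply connected side of a sphere in M, so all its ends are removable. Hence D is compact, and so it is a ball.

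Suppose π₁M is a free product of r nontrivial freely indecomposable groups. By Kurosh's refinement theorem [Ku], every free decomposition of π₁M has at most r nontrivial factors.

If M⁺ = N₁#⋯#Nₖ with no Nᵢ equal to S³, the first paragraph shows that no Nᵢ is simply connected. So k ≤ r. For maximal k, all the Nᵢ are prime, and hence irreducible or S²×S¹. They are graph manifolds by Lemma 2.2, and none is ℝ³. Theorems A and B give the stated list.

Conversely, prime graph manifolds have freely indecomposable groups. This is classical in the closed case. An open prime graph manifold is either regular, in which case Lemma 3.2 applies, or exhausted by solid tori, in which case its group is abelian.

For uniqueness, the usual argument [Ha, Theorem 1.5] does not need compactness. Consider finite sphere systems with irreducible summands. Adding a disjoint sphere, or surgering a sphere along a disc, preserves the list of summands other than S³. Surgeries along innermost discs make two such systems disjoint, and their union then shows that their lists agree. The number of summands S²×S¹ is determined by that list and r. ∎

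*Proof of Theorem C(3).* By Grushko's theorem, part (2) applies. Each prime summand has finitely generated fundamental group, so none is a W(a).

Let N be a regular summand, exhausted by connected submanifolds Xₙ with incompressible toral boundary. These are graph manifolds by (F4). For large n, the injection π₁Xₙ → π₁N is onto. By van Kampen's theorem, each component Z of Xₙ₊₁∖int Xₙ then meets Xₙ in a single torus T, and π₁T → π₁Z is an isomorphism. Hence Z ≅ T²×I by [He, Theorem 10.2], and N ≅ int Xₙ.

So the closed and regular summands together form the interior of a compact graph manifold. The other summands are of the form W(m).

If M is simply connected, there are no prime summands, and M⁺ = S³. ∎

## 7. Proof of Theorem D

**Lemma 7.1.** *Let Z be compact with toral boundary. Suppose it is covered by the relative interiors of submanifolds A, B ∈ 𝒢 whose frontiers are closed surfaces in int Z. Then Z ∈ 𝒢.*

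*Proof.* The two frontiers are disjoint and form a system ℱ. If a torus of ℱ is compressible in Z, then (F3) gives a compressing disc D whose interior misses ℱ. Say ∂D lies in the frontier of A. Then D lies in the interior of B.

Add a neighbourhood of D to A, or remove one from A, according to the side on which D lies. By Lemma 2.1 the hypotheses still hold, and ℱ has one torus fewer.

We may thus assume that all tori of ℱ are incompressible. Each piece of ℱ is then a piece of A or of B cut along spheres and incompressible tori. By (F4), these pieces belong to 𝒢, and so does Z. ∎

*Proof of Theorem D.* Choose interleaved exhaustions A₁ ⊂ B₁ ⊂ A₂ ⊂ ⋯, each term in the interior of the next. Here the Aₙ are unions of pieces of the first structure and the Bₙ are unions of pieces of the second. In what follows, differences denote their closures.

The manifold Bₙ₊₁∖Aₙ is covered by Aₙ₊₁∖Aₙ and Bₙ₊₁∖Bₙ. The manifold Aₙ₊₂∖Bₙ is covered by Bₙ₊₁∖Bₙ and Aₙ₊₂∖Aₙ₊₁. Both covers satisfy the hypotheses of Lemma 7.1. So every layer of the exhaustion

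A₁ ⊂ B₂ ⊂ A₄ ⊂ B₅ ⊂ A₇ ⊂ ⋯

is a compact graph manifold.

Choose a graph structure on each layer. The resulting structure shares the tori ∂A₃ₙ₊₁ with the first given structure, and the tori ∂B₃ₙ₊₂ with the second. Both of these subfamilies have compact pieces. ∎

## References

[AFW] M. Aschenbrenner, S. Friedl, H. Wilton, *3-Manifold Groups*, EMS, 2015.

[BBM] L. Bessières, G. Besson, S. Maillot, *Open 3-manifolds which are connected sums of closed ones*, arXiv:2001.11883.

[BF] G. Bargagnati, R. Frigerio, *The simplicial volume of contractible 3-manifolds*, arXiv:2105.09035.

[Br] M. Brown, *The monotone union of open n-cells is an open n-cell*, Proc. Amer. Math. Soc. 12 (1961).

[BT] M. Brin, T. Thickstun, *Open, irreducible 3-manifolds which are end 1-movable*, Topology 26 (1987).

[Bu] R. Budney, *JSJ-decompositions of knot and link complements in the 3-sphere*, arXiv:math/0506523.

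[Go] C. McA. Gordon, *Dehn surgery and satellite knots*, Trans. Amer. Math. Soc. 275 (1983).

[Ha] A. Hatcher, *Notes on Basic 3-Manifold Topology*.

[He] J. Hempel, *3-Manifolds*, Ann. of Math. Studies 86, 1976.

[JWZZ] B. Jiang, S. Wang, H. Zheng, Q. Zhou, *On tame embeddings of solenoids into 3-space*, arXiv:math/0611900.

[Ku] A. G. Kurosh, *The Theory of Groups*, vol. II, Chelsea, 1956.

[M1] S. Maillot, *A structure theorem for irreducible open graph 3-manifolds*, arXiv:2504.05769.

[M2] S. Maillot, *Some open 3-manifolds and 3-orbifolds without locally finite canonical decompositions*, arXiv:0802.1438.

[Sc] P. Scott, *Fundamental groups of non-compact 3-manifolds*, Proc. London Math. Soc. 34 (1977).

[So] T. Soma, *The Gromov invariant of links*, Invent. Math. 64 (1981).

[ST] P. Scott, T. Tucker, *Some examples of exotic non-compact 3-manifolds*, Quart. J. Math. 40 (1989).

[W1] F. Waldhausen, *Eine Klasse von 3-dimensionalen Mannigfaltigkeiten I, II*, Invent. Math. 3 and 4 (1967).

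[W2] F. Waldhausen, *On irreducible 3-manifolds which are sufficiently large*, Ann. of Math. 87 (1968).
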